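\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\op}{\mathrm{op}}
\newcommand{\st}{\mathrm{st}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\begin{document}

\title[An obstruction to separation of variables]
{An obstruction to deformation quantization with separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Poisson bivector of type (1,1) on $\C^9$, depending on nilpotent parameters, which admits no star product with separation of variables. It follows that Kontsevich's universal formula and formality theorem have no analogues with separation of variables.
\end{abstract}
\maketitle

\section{Introduction}

The problem of quantizing a Poisson bracket by a star product goes back to \cite{BFFLS}. Kontsevich solved it in \cite{K} by a formula which is polynomial in the Poisson tensor and its derivatives, and is therefore valid over any commutative algebra of parameters. On a pseudo-K\"ahler manifold one can choose a star product adapted to the complex structure, a star product with separation of variables (\cite{CMP}, \cite{BW}). Karabegov carried this construction over to split supermanifolds in \cite{Super}, starting from a possibly degenerate star product with separation of variables on the base. He has repeatedly asked whether every Poisson tensor of type (1,1) admits such a product. Degenerate examples were found in \cite{LTW} and \cite{Ext}. The graph formulas of \cite{G} and \cite{X} do not apply to degenerate tensors, because they contain the inverse of the Poisson tensor. In \cite{LMP} Karabegov eliminated the inverse up to the third order.

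In this paper we prove that the inverse cannot be eliminated to all orders, and that the existence question has a negative answer once parameters are allowed. For every $m\geq 9$ we construct a polynomial Poisson tensor of type (1,1) on $\C^m$, with coefficients in a finite-dimensional commutative algebra, which has no star product with separation of variables (Theorem \ref{T:main}). We deduce that there is no polynomial formula even for K\"ahler metrics alone, and that the differential graded Lie algebra which governs these star products is not formal.

Obstructions to universal quantization formulas without oriented cycles were found in \cite{Sh}, \cite{D}, and \cite{W2}, and an obstruction to the quantization of modules in \cite{W1}. Our proof, like those of \cite{Sh} and \cite{W2}, rests on a calculation with graphs, but we make no assumption on the form of the star product. We begin with the definitions.

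Let $\Lambda$ be a commutative unital $\C$-algebra and $z^k,\bar z^l$, $1\leq k,l\leq m$, be independent variables. We write $\p_k=\p/\p z^k$ and $\bar\p_l=\p/\p\bar z^l$, denote multi-indices by $I,J$, and sum over repeated indices. A \emph{bivector over} $\Lambda$ is a matrix $g=(g^{lk})$ with entries in $\Lambda[[z,\bar z]]$. It is a \emph{K\"ahler-Poisson tensor} if both components of its Jacobiator,
\begin{align*}
Q'(g)^{lqk}&=g^{qs}\p_s g^{lk}-g^{ls}\p_s g^{qk},\\
Q''(g)^{lkp}&=g^{sp}\bar\p_s g^{lk}-g^{sk}\bar\p_s g^{lp},
\end{align*}
vanish. A \emph{star product with separation of variables} for $g$ is an associative $\Lambda[[\nu]]$-bilinear product
\[
f\star h=fh+\sum_{r\geq1}\nu^rC_r(f,h),\qquad
C_r(f,h)=\sum_{|I|,|J|\geq1}C_r^{JI}\,\bar\p_Jf\,\p_Ih,
\]
where each $C_r$ is a finite sum with coefficients in $\Lambda[[z,\bar z]]$ and $C_1(f,h)=g^{lk}\bar\p_lf\,\p_kh$. If $\Lambda$ is finite-dimensional, a product of this form with smooth $\Lambda$-valued coefficients near $0\in\C^m$ gives a formal one by Taylor expansion.

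\section{The third order of a star product}

We use three results of Karabegov.

\smallskip
(A) The operator $C_r$ of a star product with separation of variables has order at most $r$ in each argument \cite[Proposition 3]{Super}.

\smallskip
(B) Suppose that the K\"ahler-Poisson tensor $g$ is invertible. Its inverse is $g_{kl}=\p_k\bar\p_l\Phi$ for some potential $\Phi$. There is a unique star product with separation of variables, called standard, such that $\p_k\Phi\star f=(\p_k\Phi)f+\nu\p_kf$. The coefficients of its operators $C_r^{\st}[g]$ are universal polynomials in $g^{lk}$, $g_{kl}$, and their derivatives. Every star product with separation of variables for $g$ equals $\sum_r\nu^rC_r^{\st}[g_\nu]$ for some K\"ahler-Poisson tensor
\[
g_\nu=g+\nu a+\nu^2b+\ldots
\]
over $\Lambda[[\nu]]$. This is the classification theorem of \cite{CMP}, written in terms of the inverse of the classifying form.

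\smallskip
(C) The coefficients of $C_2^{\st}[g]$ are polynomials in $g^{lk}$ and its derivatives only. The same holds for $C_3^{\st}[g](f,h)-cZ^{lk}\bar\p_lf\,\p_kh$, where $c$ is a nonzero constant and
\begin{equation}\label{E:Z}
Z^{lk}=g_{rn}\,\bar\p_qg^{ls}\,\p_sg^{np}\,\bar\p_tg^{qr}\,\p_pg^{tk}
\end{equation}
(see \cite{LMP} and the introduction of \cite{Ext}).

\smallskip
The proofs of (A) and (B) use only commutation relations and the Poincar\'e lemma, and (C) is a polynomial identity between jets. Thus all three statements hold for formal series over any $\Lambda$.

Denote by $d'$ and $d''$ the linearizations of $Q'$ and $Q''$ at $g$. For a bivector $A$,
\begin{equation}\label{E:d}
(d'A)^{lqk}=\left(g^{qs}\p_sA^{lk}-A^{ls}\p_sg^{qk}\right)-(l\leftrightarrow q).
\end{equation}
The formula for $d''$ is obtained by exchanging the holomorphic and antiholomorphic indices.

\begin{lemma}\label{L:third}
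Let $\Lambda$ be an integral domain and $g$ be a K\"ahler-Poisson tensor over $\Lambda$ with $\det g(0)\neq0$. If $g$ has a star product with separation of variables over $\Lambda$, then there are bivectors $a$ and $F$ over $\Lambda$ such that $d'a=d''a=0$ and
\begin{equation}\label{E:third}
d'F+Q'(a)=d'Z,\qquad d''F+Q''(a)=d''Z.
\end{equation}
Here $Z$ is defined over the field of fractions of $\Lambda$.
\end{lemma}
\begin{proof}
Apply (B) over the field of fractions. Regarding bivectors as bidifferential operators, we get
\[
C_2=C_2^{\st}[g]+a,\qquad
C_3=C_3^{\st}[g]+\frac{d}{d\varepsilon}C_2^{\st}[g+\varepsilon a]\Big|_{\varepsilon=0}+b,
\]
where $C_2^{\st}$ is written in the polynomial form given by (C). By (C), the bivectors $a$ and $F:=Z+c^{-1}b$ are defined over $\Lambda$. The identity $Q'(g_\nu)=0$ gives $d'a=0$ and $d'b+Q'(a)=0$, and similarly for $Q''$. It remains to divide $a$ by a square root of $c$.
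\end{proof}

\section{A universal K\"ahler-Poisson tensor}

Consider the potential
\[
\Phi=\sum_{|I|,|J|\geq1}\Phi_{IJ}\frac{z^I\bar z^J}{I!\,J!}
\]
whose coefficients are indeterminates. Let $S$ be the algebra of polynomials in the $\Phi_{IJ}$ with $\det(\Phi_{kl})$ inverted. From now on $g$ denotes the inverse of the matrix $(\p_k\bar\p_l\Phi)$. Let $R\subset S$ be the subalgebra generated by the Taylor coefficients of the entries $g^{lk}$. Then $g$ is a K\"ahler-Poisson tensor over $R$. It is not invertible over $R$.

We grade $S$ by setting $\deg\Phi_{IJ}=|I|+|J|-3$, and give $z$ and $\bar z$ the degree $-1$. Then $g$ has degree 1, $Z$ has degree 7, and the operators $d',d''$ raise the degree by 2. The generator $\p_I\bar\p_Jg^{lk}(0)$ of $R$ has degree $1+|I|+|J|$. Hence $R=\bigoplus_{n\geq0}R_n$ with finite-dimensional components. Set
\[
\Lambda_N:=R\Big/\bigoplus_{n>N}R_n.
\]
This is a finite-dimensional local algebra. The image of $g$ over $\Lambda_N$ is a K\"ahler-Poisson tensor which is polynomial in $z,\bar z$.

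\begin{proposition}\label{P:reduce}
Suppose that $g$ has a star product with separation of variables over $\Lambda_N$ for every $N$. Then there is a bivector $F$ over $R$ such that
\begin{equation}\label{E:origin}
(d'F)(0)=(d'Z)(0),\qquad (d''F)(0)=(d''Z)(0).
\end{equation}
\end{proposition}
\begin{proof}
Let $\hat R=\prod_nR_n$ and choose a basis in each $R_n$. A star product over $\hat R$ which obeys the bounds (A) is given by countably many complex coefficients. Its associativity is a system of polynomial equations, each involving finitely many of them. By the hypothesis and (A), every finite subsystem has a solution. The Nullstellensatz holds over $\C$ for countably many variables \cite{L}, so the whole system has a solution.

The algebra $\hat R$ is a domain. Lemma \ref{L:third} provides bivectors $a$ and $F$ over $\hat R$. We view (\ref{E:third}) as an identity with coefficients in the domain of series $\sum_{n\geq n_0}s_n$, $s_n\in S_n$, which contains both $S$ and $\hat R$.

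Each homogeneous component of $a$ is defined over $R$ and is annihilated by $d'$ and $d''$. Let $\tilde a$ be the sum of the components of degrees $-1,0,\ldots,9$. Replacing $a$ by $\tilde a$ does not change the terms of degree 9 in $Q'(a)(0)$ and $Q''(a)(0)$.

The equations $d'\tilde a=d''\tilde a=0$ say that the (1,1)-form inverse to $g+\varepsilon\tilde a$ is closed modulo $\varepsilon^2$. Let $\Phi+\varepsilon\Psi$ be its potential, and define a derivation $\delta$ of $S$ by $\delta\Phi_{IJ}=\Psi_{IJ}$. Then $\delta g=\tilde a$. This shows that $\delta$ preserves $R$, so $\delta\tilde a$ is defined over $R$. Applying $\delta^2$ to the Jacobi identities for $g$, we obtain
\[
Q'(\tilde a)=-\tfrac12\,d'(\delta\tilde a),\qquad Q''(\tilde a)=-\tfrac12\,d''(\delta\tilde a).
\]
Therefore the component of degree 7 of $F-\frac12\delta\tilde a$ satisfies (\ref{E:origin}).
\end{proof}

In the following sections we show that (\ref{E:origin}) has no solution.

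\section{Graphs and markings}

Our graphs are finite and directed, and may have loops and multiple edges. An edge may have a free tail, in which case it is an \emph{input}, or a free head, in which case it is an \emph{output}. An edge with both ends free is allowed. The inputs are numbered, and so are the outputs. The remaining edges are \emph{inner}. Every vertex has an incoming edge, an outgoing edge, and valence at least three. We denote by $|G|$ the number of vertices of $G$ and by $G/e$ the result of contracting an inner edge $e$ which is not a loop.

A graph defines a tensor as follows. Put $g^{lk}$ on each edge, with $l$ at the tail and $k$ at the head. Put $\p_I\bar\p_J\Phi$ at each vertex, where $I$ and $J$ consist of the indices at the heads and at the tails which meet this vertex. Sum over the repeated indices. We identify a graph with the value of this tensor at the origin.

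A graph of \emph{type} (1,1) has one input, one output, and $|G|+3$ edges in total. A graph of \emph{type} (2,1) has two inputs, one output, and $|G|+4$ edges. By the valence condition, such graphs have at most four and five vertices, respectively. Writing $ab$ for an edge from $a$ to $b$, we see from (\ref{E:Z}) that $Z$ is the graph of type (1,1) with the inner edges
\[
ab,\ ac,\ bc,\ bd,\ cd,
\]
the input at $a$, and the output at $d$.

{\it From now on we assume that $m\geq9$.} Then non-isomorphic graphs of either type are linearly independent over $\C$. To see this, set $\Phi_{kl}=\delta_{kl}$ and label the edges of $G$ by distinct numbers from 1 to $m$. The corresponding product of the indeterminates $\Phi_{IJ}$, together with the labels of the inputs and the output, determines $G$.

A \emph{marking} $\mu$ of $G$ selects one incoming and one outgoing edge at each vertex in such a way that all $2|G|$ selected edges are distinct. It defines a \emph{monomial} $M(G,\mu)$ in the Taylor coefficients of $g$. Namely, a vertex together with its two selected edges is replaced by the factor $\p_I\bar\p_Jg^{lk}$. Here $l$ is the index at the tail of the selected incoming edge, $k$ is the index at the head of the selected outgoing edge, and $I,J$ are the indices of the other half-edges at this vertex. An unmarked edge keeps its factor $g^{lk}$. Conversely, a complete contraction of Taylor coefficients of $g$ whose free indices are all upper is the monomial of a marked graph, whose vertices are the differentiated factors.

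Repeated differentiation of an inverse matrix gives
\begin{equation}\label{E:expand}
M(G,\mu)=\sum_{G'}(-1)^{|G'|}\,G',
\end{equation}
where the sum runs over the \emph{refinements} of $(G,\mu)$. In a refinement each vertex is replaced by a directed chain of one or more vertices. The selected incoming edge enters the first vertex of the chain and the selected outgoing edge leaves the last one. The other half-edges are distributed along the chain so that each vertex receives at least one. Different distributions are counted separately.

To compare markings, split every vertex $v$ into two \emph{nodes}, $v^-$ and $v^+$, which carry its incoming and outgoing edges, respectively. This gives a bipartite graph $G^\pm$, whose cycles and components we understand without regard to orientation. A marking is an injective map which assigns to each node an incident edge.

Let $G$ be a connected graph of type (2,1). We call a marking of $G$, and its monomial, \emph{open} if it omits at least one input. In that case $2|G|\leq|G|+3$, so $|G|\leq3$. We say that $G$ is \emph{exceptional} if it has three vertices and its inner edges have the form $ab,ac,bb,bc$. We say that $G$ is \emph{critical} if both inputs lie in one component of $G^\pm$, and this component is a tree which does not contain the output.

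\begin{lemma}\label{L:mark}
Let $\mu$ and $\mu'$ be open markings of a connected non-exceptional graph $G$ of type (2,1). Suppose that they omit the same input or that $G$ is not critical. Then $M(G,\mu)-M(G,\mu')$ is a linear combination of open monomials of graphs with $|G|+1$ vertices.
\end{lemma}
\begin{proof}
Differentiating the identity $Q'(g)=0$, we see that
\[
g^{qs}\,\p_s\p_I\bar\p_Jg^{lk}-g^{ls}\,\p_s\p_I\bar\p_Jg^{qk}
\]
is a linear combination of products of two differentiated factors. There is a similar identity for $Q''$. Hence, if a node moves its mark to an unmarked incident edge, the monomial changes by monomials with one more vertex. An unmarked input not involved in the move remains unmarked in all of them.

Suppose that $\mu$ and $\mu'$ omit the same input. As long as some edge $e$ is marked by $\mu'$ but not by $\mu$, modify $\mu$ by assigning $e$ to the node which has it in $\mu'$. This increases the number of nodes at which $\mu$ and $\mu'$ agree and does not involve the omitted input. At the end the two markings use the same edges, so they differ along disjoint cycles of $G^\pm$. A cycle of length two is a pair of parallel edges, and exchanging them does not change the monomial. Since $G$ has $|G|+1\leq4$ inner edges, a longer cycle can occur only if $G$ is exceptional.

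Now suppose that $\mu$ and $\mu'$ omit different inputs and $G$ is not critical. It suffices to find a marking which omits both. If the inputs lie in different components of $G^\pm$, we combine $\mu$ and $\mu'$. Otherwise their component contains a cycle or the output. Mark the edges of this cycle cyclically, or mark the output, and assign to each remaining node of the component the first edge of a shortest path to the cycle or to the output. Use $\mu$ on the other components.
\end{proof}

\section{Two functionals on graphs}

For a graph $G$ of type (2,1), let $G^\tau$ be the graph with the two inputs interchanged. The table below lists eight graphs with the vertices $a,b,c,d$. In each of them the output is at $d$. The sixteen graphs $G_i,G_i^\tau$ are pairwise non-isomorphic.
\[
\begin{array}{c|l|c|r|r}
 & \text{inner edges} & \text{inputs 1, 2} & \lambda & \varkappa\\ \hline
G_1 & ab,\ ac,\ bc,\ bd,\ cd & a,\ d & 1 & 0\\
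G_2 & ab,\ ba,\ ac,\ bd,\ cd & c,\ d & 1 & 0\\
G_3 & ab,\ ba,\ ac,\ bc,\ cd & c,\ d & -2 & 0\\
G_4 & ab,\ ad,\ bc,\ bd,\ cd & a,\ c & -1 & 0\\
G_5 & ab,\ ad,\ bc,\ bc,\ cd & a,\ b & 1 & 0\\
G_6 & ab,\ ac,\ ad,\ bc,\ cd & a,\ b & -1 & 0\\
G_7 & ab,\ ba,\ ca,\ cb,\ cd & c,\ d & 0 & -2\\
G_8 & ab,\ ba,\ ca,\ db,\ cd & c,\ d & 0 & 1
\end{array}
\]
We also need the graph $G_0$ with the three vertices $a,b,c$, the inner edges $ca,ab,bc,bc$, the inputs at $a,b$, and the output at $b$. It has no open marking, because the nodes $c^+$ and $a^+$ must take the edges $ca$ and $ab$.

\begin{proposition}\label{P:func}
There are linear functionals $\lambda$ and $\varkappa$ on the span of the graphs of type (2,1) which take the values in the table and have the following properties.
\begin{itemize}
\item[(i)] They change sign under $\tau$ and vanish on disconnected graphs.
\item[(ii)] They vanish on all open monomials.
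\item[(iii)] They vanish on every graph without an open marking, other than $G_i$ and $G_i^\tau$, $0\leq i\leq8$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\phi$ denote either functional. The table and conditions (i) and (iii) define $\phi$ on the disconnected graphs and on the graphs without an open marking, except for the value $\phi(G_0)=-\phi(G_0^\tau)$, which we choose below. This includes all graphs with four or five vertices.

On the remaining graphs we define $\phi$ by descending induction on the number of vertices. By (\ref{E:expand}), condition (ii) for an open marking $\mu$ of $G$ says that $\phi(G)$ equals
\[
\sigma(G,\mu):=\sum_{|G'|>|G|}(-1)^{|G'|-|G|-1}\phi(G'),
\]
where $G'$ runs over the refinements. We must check that $\sigma(G,\mu)$ is independent of $\mu$. The antisymmetry in (i) is then inherited at each step.

By Lemma \ref{L:mark}, only exceptional and critical graphs need to be examined, and for a critical non-exceptional graph $\sigma$ depends only on which input is omitted. Moreover, $\sigma(G,\mu)=0$ unless $G$ is obtained by contractions from some $G_i$ or $G_i^\tau$. By symmetry, it is enough to examine one of the graphs $G,G^\tau$.

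\smallskip
{\it Three vertices.} Among the graphs $G_i/e$, $1\leq i\leq8$, only $G_5/bc$ is exceptional. An open marking of it uses all inner edges, including the loop. To recover $G_5$ or $G_5^\tau$ as a refinement, the loop would have to leave the first vertex of a chain and enter the second. This is impossible for a marked loop. Hence $\sigma=0$ for all open markings of this graph.

Up to $\tau$, there are six critical graphs among the $G_i/e$. In all other contractions the two inputs lie in different components of the bipartite graph. (For $i\neq2,3$ the first input is the only edge entering its vertex, so only the edges at that vertex have to be inspected.) The six graphs are listed below, with $x$ denoting the merged vertex. The last two columns show which of the graphs $G_i,G_i^\tau$ occur as refinements, with their multiplicities, when the second or the first input is omitted.
{\small
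\[
\begin{array}{l|l|c|c|c}
\text{graph} & \text{inner edges} & \text{inputs} & \text{second omitted} & \text{first omitted}\\ \hline
G_1/ac=G_2/ac & xb,bx,bd,xd & x,d & G_1 & G_2\\
G_2/ab=G_2/ba & xx,xc,xd,cd & c,d & G_2 & G_2\\
G_2/bd=G_4^\tau/ad & ax,xa,ac,cx & c,x & G_2 & G_4^\tau\\
G_2/cd=G_3/cd & ab,ba,ax,bx & x,x & 2G_2+G_3 & 2G_2^\tau+G_3^\tau\\
G_5/ab=G_6/ab & xc,xc,xd,cd & x,x & G_5+G_6 & G_5^\tau+G_6^\tau\\
G_7/cd=G_8/cd & ab,ba,xa,xb & x,x & G_7+2G_8 & G_7^\tau+2G_8^\tau
\end{array}
\]
}%
For example, in the first row $x^+$ must take the edge $xd$. If the second input is omitted, $x^-$ takes the first input. Splitting $x$ so that $xb$ leaves the first vertex of the chain then gives $G_1$. If the first input is omitted, $x^-$ takes $bx$, and the same splitting gives $G_2$. In every row $\phi$ has the same value on the last two entries, as required.

\smallskip
{\it Two vertices.} If the inputs enter different vertices and lie in one tree component, this component contains all three inner edges. It then contains all four nodes, and hence the output. Thus in a critical graph both inputs enter one vertex $x$. For such a graph $G^\tau=G$, so the two values of $\sigma$ are opposite and we must show that they vanish.

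Denote the other vertex by $y$. A two-vertex contraction of $G_i$, $0\leq i\leq8$, with both inputs at $x$ either has parallel edges in the component of $x^-$, and so is not critical, or is one of the graphs
\begin{align*}
\Theta_1&:\ xy,\ xy,\ xy, \text{ output at } y;\\
\Theta_2&:\ xy,\ xy,\ yy, \text{ output at } x;\\
\Theta_3&:\ xy,\ xy,\ yx, \text{ output at } x.
\end{align*}
We use markings which contain the first input and the output. By antisymmetry, the refinements in which both inputs enter the same vertex do not contribute.

For $\Theta_1$, two of the edges $xy$ are not selected by $x^+$. When $x$ is split into two vertices, either one or both of these edges can leave the first vertex. Adding the refinements with four vertices, we get
\[
\sigma=2\phi(G_4/bc)+\phi(G_4/ab)-\phi(2G_4+G_5+G_6).
\]
The graphs $G_4/bc=G_5/cd$ and $G_4/ab=G_6/cd$ have open markings, which give
\[
\phi(G_4/bc)=\phi(G_4+G_5),\qquad \phi(G_4/ab)=\phi(G_4+G_6).
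\]
Hence $\sigma=\phi(G_4+G_5)=0$.

For $\Theta_2$ we get in the same way
\[
\sigma=\phi(G_7/ab)+2\phi(G_8/ab)-\phi(G_7+2G_8).
\]
The open markings of $G_7/ab$ and $G_8/ab$ give $\phi(G_7/ab)=\phi(G_7)$ and $\phi(G_8/ab)=\phi(G_8)$. Hence $\sigma=0$.

Among the refinements of $\Theta_3$ the graph $G_0$ occurs exactly once and $G_0^\tau$ does not occur. We choose $\phi(G_0)$ so that $\sigma=0$. This does not affect $\Theta_1$ and $\Theta_2$, which are not contractions of $G_0$.

\smallskip
{\it One vertex.} This graph has two loops, so it is not critical.
\end{proof}

Let $A$ be a graph of type (1,1). Denote by $A^{\op}$ the graph with all edges reversed. Let $tA$ be the graph of type (2,1) obtained by adding a trivalent vertex which receives the output of $A$ and the second input, and emits the new output. As a tensor,
\begin{equation}\label{E:t}
(tA)^{lqk}=-A^{ls}\p_sg^{qk}.
\end{equation}

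\begin{lemma}\label{L:op}
For every graph $A$ of type (1,1) we have $\lambda(tA)=\varkappa(t(A^{\op}))$.
\end{lemma}
\begin{proof}
Both sides vanish if $A$ is disconnected or $|A|=4$. If $|A|=3$, both sides vanish unless $A$ has the inner edges $ab,ba,ac,bc$ with the input and the output at $c$. For this graph $tA=G_3$ and $t(A^{\op})=G_7$, and both sides equal $-2$.

Let $|A|\leq2$ and use descending induction. The graph $tA$ has an open marking if and only if $A$ has a marking which omits its input or its output. This condition is invariant under reversal. If it fails, both sides vanish by (iii), since neither $G_0$ nor $G_0^\tau$ is in the image of $t$. Otherwise, fix such a marking of $A$ and let $A'$ run over its refinements. A trivalent vertex cannot be split, so (ii) and (\ref{E:expand}) give
\[
\sum_{A'}(-1)^{|A'|}\lambda(tA')=0,\qquad
\sum_{A'}(-1)^{|A'|}\varkappa\big(t(A'^{\,\op})\big)=0.
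\]
The terms with $|A'|>|A|$ agree by induction, and the lemma follows.
\end{proof}

\section{The obstruction}

\begin{proposition}\label{P:none}
No bivector $F$ over $R$ satisfies (\ref{E:origin}).
\end{proposition}
\begin{proof}
The reductive group $GL_m\times GL_m\times\C^\ast$ acts rationally on $S$ by independent linear changes of $z$ and $\bar z$ and by rescaling $\Phi$. It preserves $R$. Equations (\ref{E:origin}) are linear in the tensors $F(0)$, $\p F(0)$, $\bar\p F(0)$, and their coefficients and right-hand sides are equivariant. If there is a solution, then after averaging we may assume that these tensors are equivariant and, like $Z$, homogeneous of degree three in $g$. Their entries still lie in $R$, which is an equivariant quotient of the free commutative algebra on the Taylor coefficients of $g$. By the first fundamental theorem of invariant theory \cite{We}, the three tensors are linear combinations of complete contractions of three Taylor coefficients of $g$.

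In particular, $F_0:=F(0)$ is a linear combination of graphs of type (1,1), and $(g^{qs}\p_sF^{lk})(0)$ is a linear combination of monomials of type (2,1) which omit the second input. By (\ref{E:d}), (\ref{E:t}), and Proposition \ref{P:func},
\[
\lambda\big((d'F)(0)\big)=2\lambda(tF_0).
\]
Modulo graphs with five vertices, $g^{qs}\p_sZ^{lk}+(tZ)^{lqk}$ is the sum of the four graphs obtained by attaching the second input to a vertex of $Z$. Attaching it to $d$ gives $G_1$. The other three graphs are not among the $G_i,G_i^\tau$. Therefore
\[
\lambda\big((d'Z)(0)\big)=2,\qquad \varkappa\big((d'Z)(0)\big)=0,
\]
and the first equation in (\ref{E:origin}) gives $\lambda(tF_0)=1$.

The second equation is a relation between graphs with one input and two outputs. Reversing all edges turns it into a relation of the same form as the first equation, with $F_0^{\op}$ in place of $F_0$ and with $Z^{\op}=Z$. Applying $\varkappa$ to it, we get $\varkappa(t(F_0^{\op}))=0$. This contradicts Lemma \ref{L:op}.
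\end{proof}

Propositions \ref{P:reduce} and \ref{P:none} show that $g$ has no star product with separation of variables over $\Lambda_N$ for some $N$. This proves our main result.

\begin{theorem}\label{T:main}
For every $m\geq9$ there exist a finite-dimensional local commutative $\C$-algebra $\Lambda$ and a K\"ahler-Poisson tensor with entries in $\Lambda[z,\bar z]$ which admits no $\Lambda$-linear star product with separation of variables. There is no such product on any neighborhood of the origin in $\C^m$, or even on the formal neighborhood.
\end{theorem}

The antilinear involution $\Phi_{IJ}\mapsto\Phi_{JI}$ descends to $\Lambda=\Lambda_N$ and makes the matrix $g$ Hermitian, so the corresponding Poisson bracket is real. This bracket does have a star product, given by Kontsevich's formula. By the theorem, none of its $\Lambda$-linear star products is equivalent over $\Lambda$ to one with separation of variables.

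\begin{corollary}\label{C:formula}
Let $m\geq9$. There are no bidifferential operators $C_r$, with coefficients polynomial in $g^{lk}$ and its derivatives, which define a star product with separation of variables for every K\"ahler metric on an open subset of $\C^m$.
\end{corollary}
\begin{proof}
Finite jets of positive definite K\"ahler metrics are Zariski dense among the complex jets. Hence the associativity of such a formula would hold for the universal tensor $g$ over $S$. Its coefficients are defined over $R$, so it would give a star product over every $\Lambda_N$.
\end{proof}

No covariance or homogeneity of the operators $C_r$ is assumed in Corollary \ref{C:formula}. In particular, the third order product of \cite{LMP} cannot be completed to a polynomial formula, even if its operators $C_2$ and $C_3$ are changed.

Let $\D$ consist of the polydifferential operators on $C^\infty(\C^m)$ with at least two arguments which vanish when an argument is constant, differentiate the first argument only in antiholomorphic directions, and differentiate the last argument only in holomorphic ones. These conditions are preserved by the Hochschild differential and the Gerstenhaber bracket. The Maurer-Cartan elements of $\nu\D[[\nu]]$ are exactly the star products with separation of variables on $\C^m$.

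\begin{corollary}
For $m\geq9$ the differential graded Lie algebra $\D$ is not formal.
\end{corollary}
\begin{proof}
Let $C_1\in\D\otimes\Lambda$ correspond to the tensor of Theorem \ref{T:main}. By (C), the operator $C_2^{\st}[g]$ is defined over $R$ and hence over $\Lambda$. Thus $[C_1,C_1]$ is exact, and $\nu[C_1]$ is a Maurer-Cartan element of $H(\D)\otimes\Lambda[[\nu]]$. If $\D$ were formal, there would be an $L_\infty$-morphism $H(\D)\to\D$ inducing the identity on cohomology. It would map $\nu[C_1]$ to a Maurer-Cartan element of $\nu(\D\otimes\Lambda)[[\nu]]$. The leading term of this element is $\nu C_1$, because $\D$ contains no operators with one argument. This contradicts Theorem \ref{T:main}.
\end{proof}

{\it Remark.} The bound $m\geq9$ serves only to make the graphs linearly independent, and we do not claim that it is optimal. The parameters are essential to our argument. Theorem \ref{T:main} makes no assertion about an individual tensor with $\Lambda=\C$, and we have not been able to decide whether $\Lambda$ can be replaced by a Grassmann algebra.

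\end{document}
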